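# NON-CONGRUENT NUMBERS WITH TWO PRIME FACTORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry out a third 2-descent on the curves $E_k: y^2=x(x^2-k^2)$, where $k=pl\equiv1\bmod 8$ is a product of two primes. In most cases its outcome is a Jacobi–Kubota symbol in a biquadratic field, and we show that this symbol oscillates. As a consequence, at least $\frac{51}{64}$ of these curves have rank 0. For $p\equiv l\equiv 1,5,7\bmod 8$, Lemmermeyer's lower bound $\frac12$ is replaced by $\frac{11}{16},\frac34,\frac34$, respectively.

## 1. INTRODUCTION

A positive integer $k$ is non-congruent exactly when $E_k$ has rank 0. Order the products $k=pl$ of two primes by size, and let $d_i$ be the lower density of rank 0 curves among those with $p\equiv l\equiv i\bmod 8$. Refining criteria of Lagrange [9], Lemmermeyer [10] obtained $d_3=1$ and $d_1,d_5,d_7\ge\frac12$, and noted numerical evidence for $d_i=1$. The second descent has since been studied further by Wang [18], Smith [14] and Xu [19], but it proves rank 0 for only half of the curves in each of the three classes. Smith [15] showed that almost all squarefree $k\equiv1\bmod8$ are non-congruent; his method needs many prime factors. For prime $k$, a third descent criterion was found by Bruin and Hemenway [1].

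In this article we prove, unconditionally, that
$$d_1\ge\tfrac{11}{16},\qquad d_5\ge\tfrac34,\qquad d_7\ge\tfrac34 .$$
The main new ingredient is a reciprocity law for the third descent (Proposition 7). The analytic argument follows Friedlander and Iwaniec [5] and Friedlander, Iwaniec, Mazur and Rubin [6], whose method was applied to 16-ranks of class groups by Milovic [12] and Koymans [7]. Here it has to be made uniform in a field that varies with $p$. We do not prove $d_i=1$.

**Notation.** We identify $H^1(L,E_k[2])$ with $(L^\times/L^{\times2})^2$ in such a way that a point $(x,y)$ maps to $(x+k,x)$, and we write this group additively. The classes $(k,-1)$ and $(2,-k)$ generate the image of $E_k[2]$, whose elements we call *torsion classes*. The Weil pairing gives $(a,b)\cup(a',b')=\chi_a\cup\chi_{b'}+\chi_b\cup\chi_{a'}$, where $\chi_a$ is the $\mathbb F_2$-valued character of $\sqrt a$. We write $\mathrm{Sel}$ for the 2-Selmer group, $(\,,)_w$ for Hilbert symbols, and $\mathrm N$ for absolute norms.

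We use the following properties of the Cassels pairing $\langle\,,\rangle$ on Ш, identifying $\frac12\mathbb Z/\mathbb Z$ with $\mathbb F_2$.

**(C1)** It is alternating, and the annihilator of Ш$[j]$ is $j$Ш (see [2]).

**(C2)** Restriction and corestriction are adjoint with respect to it (see [20], [13]).

**(C3)** Let $L$ be a number field, let $(A,1),(1,B)\in\mathrm{Sel}(E_k/L)$, and let $\theta_0,\theta_1\in L$ satisfy $\theta_0^2-B\theta_1^2=k$. On the torsor
$$z_2^2-Bz_1^2=k,\qquad B(z_1^2-z_3^2)=k$$
put $g=2(\theta_0z_2-B\theta_1z_1-k)(z_3-z_1)$. Then, for any local points $P_w$ with $g(P_w)\ne0$,
$$(-1)^{\langle(A,1),(1,B)\rangle}=\prod_w(A,g(P_w))_w .$$
This is Cassels' formula [3], the two linear factors of $g$ being tangents to the two conics. It agrees with the pairing of [2] by [4].

If $z,z'$ lie in the radical of the pairing on $\mathrm{Sel}$, then $z$ lifts to some $\tilde z$ in the 4-Selmer group, and we put $\langle z,z'\rangle_2=\langle\tilde z,z'\rangle$. This is a well defined alternating pairing on the radical. Its kernel consists of the classes whose image lies in $4$Ш. Computing it is what we mean by the third descent.

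## 2. PRELIMINARIES

Throughout, $n$ is a positive squarefree integer and $\Sigma$ is the set of places dividing $2n\infty$.

**2.1. Twisting by a prime.** Let $l\notin\Sigma$ be a prime, or let $l=1$. Let $S_l$ be the group of classes that are unramified outside $\Sigma$ and lie in the image of $E_{nl}(\mathbb Q_v)$ for all $v\in\Sigma$. Call $l,l'$ *similar* if $ll'$ is a square at every $v\in\Sigma$. In this case $S_l=S_{l'}$.

**Lemma 1.** *For a prime $l\notin\Sigma$, the group $\mathrm{Sel}(E_{nl}/\mathbb Q)$ is the direct sum of $S_l$ and the group of torsion classes. The elements of $S_l$ are trivial at $l$.*

*Proof.* The local image at $l$ has order 4, and the torsion classes realize all four pairs of valuations modulo 2. Hence they fill the local image, and each Selmer class is unramified at $l$ after adding a unique torsion class. Conversely, by the product formula any $z\in S_l$ is orthogonal at $l$ to the torsion classes. The local image is its own annihilator, so it contains $z$. Being unramified, $z$ is trivial at $l$. □

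Let $R_l$ be the radical of the Cassels pairing $\langle\,,\rangle^{l}$ of $E_{nl}$ on $S_l$, and put $s=\dim S_l$. Classes of rational points lie in the kernels of both pairings, so (C1) gives:

**(D1)** $R_l=0$ if and only if $E_{nl}$ has rank 0 and Ш$[2^\infty]\simeq(\mathbb Z/2)^s$.

**(D2)** $\dim R_l=2$ and $\langle\,,\rangle_2\neq0$ if and only if $E_{nl}$ has rank 0 and Ш$[2^\infty]\simeq(\mathbb Z/2)^{s-2}\times(\mathbb Z/4)^2$.

For $z,z'\in S_l$ the cocycle $z\cup z'$ is everywhere locally trivial, so $z\cup z'=d\varphi$ for an $\mathbb F_2$-valued cochain $\varphi$. The triple $(z,z',\varphi)$ cuts out a central extension of degree at most 2 of the field of $(z,z')$. Adding a quadratic character to $\varphi$, we make this extension unramified outside $\Sigma$. The next lemma is a form of Smith's result [14, Theorem 3.2].

**Lemma 2.** *If $l,l'$ are similar and $z,z'\in S_l$, then*
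$$\langle z,z'\rangle^{l}+\langle z,z'\rangle^{l'}=\varphi(\mathrm{Frob}_l)+\varphi(\mathrm{Frob}_{l'}),$$
*where the last term is omitted if $l'=1$.*

*Proof.* Assume $l\ne l'$. Lift $z$ to a cochain $\hat z$ with values in $E_{nl}[4]$, and locally to cocycles $\hat z_v$ coming from local points. Choose $\epsilon$ with $d\epsilon=d\hat z\cup z'$. By [11, I.6.9],
$$\langle z,z'\rangle^l=\sum_v\mathrm{inv}_v\big((\hat z-\hat z_v)\cup z'-\epsilon\big).$$
Twisting by $\chi=\chi_{ll'}$ adds $\chi\cup z$ to $d\hat z$, so we may add $\chi\cup\varphi$ to $\epsilon$. At $v\in\Sigma$ nothing changes, as $\chi$ is trivial there. At the other $v\nmid ll'$ the local cocycle changes by an unramified one. At $v\mid ll'$ we have $z=z'=0$, and the change is $\mathrm{inv}_v(\chi\cup\varphi)=\varphi(\mathrm{Frob}_v)$. □

To compare two third descents we pass to a quadratic field.

**Lemma 3.** *Let $l\ne l'$ be similar primes and $L=\mathbb Q(\sqrt{ll'})$, and identify $E=E_{nl}$ with $E'=E_{nl'}$ over $L$. Suppose that $z,z'\in R_l$ are the corestrictions of $Z,Z'\in\mathrm{Sel}(E/L)$. Then $z,z'\in R_{l'}$, and*
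$$\langle z,z'\rangle_2^{l}+\langle z,z'\rangle_2^{l'}=\langle Z,Z'\rangle_{E/L}.$$

*Proof.* For $y\in S_l$, (C2) gives $\langle y,z\rangle^l=\langle\mathrm{res}\,y,Z\rangle=\langle y,z\rangle^{l'}$, and likewise for $z'$. This proves the first claim.

Lift $z$ to $\tilde z$ and $\check z$ in the 4-Selmer groups of $E$ and $E'$. Then $\mathrm{res}\,\tilde z-\mathrm{res}\,\check z$ is the image of some $Z_0\in\mathrm{Sel}(E/L)$. Its corestriction to $E[4]$ is $2\tilde z$, because the composite $E'\to\mathrm{Res}_{L/\mathbb Q}E\to E$ vanishes. Thus $\mathrm{cor}\,Z_0-z$ dies in $H^1(\mathbb Q,E[4])$, so it is a torsion class of $E$. By symmetry it is also one of $E'$. It is therefore unramified at $l$, hence zero.

By Hilbert's Theorem 90 we now have $Z-Z_0=\mathrm{res}\,y$ for some $y$. This class is unramified outside $\Sigma\cup\{l,l'\}$, and it satisfies the local conditions at $\Sigma$, where $L$ splits. So $y$ is the sum of an element of $S_l$ and of torsion classes of $E$ and $E'$, and (C2) gives $\langle\mathrm{res}\,y,Z'\rangle=0$. Finally, again by (C2),
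$$\langle Z,Z'\rangle=\langle Z_0,Z'\rangle=\langle\tilde z,z'\rangle^l-\langle\check z,z'\rangle^{l'}. \qquad\square$$

**2.2. The Jacobi–Kubota symbol.** Let $a>1$ and $b$ be squarefree divisors of $2n$, with $b$ of either sign, such that $K=\mathbb Q(\sqrt a,\sqrt b)$ has degree 4. Put $F=\mathbb Q(\sqrt{ab})$, and let $\tau,\sigma,\rho$ be the involutions of $K$ fixing $\sqrt a,\sqrt b,\sqrt{ab}$. If $F$ is real, then $K$ is totally real.

Fix a positive multiple $m$ of $960n$. An *$m$-square* is an algebraic integer prime to $m$ that is a square at all places dividing $m\infty$. If $\beta$ is an $m$-square and $\gamma\ne0$ is a unit at the primes dividing $\beta$, the product formula reads
$$\Big(\frac\gamma\beta\Big)=\prod_{w\nmid m\beta\infty}(\beta,\gamma)_w. \tag{1}$$
In particular $(\gamma/\beta)=1$ if $\gamma$ is a unit outside $m$.

**Lemma 4.** *In either of the extensions $K/F$ and $F/\mathbb Q$, an $m$-square $\beta$ prime to its conjugate $\bar\beta$ satisfies $(\bar\beta/\beta)=1$.*

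*Proof.* We may assume that $\beta$ is not a unit. Write $\beta=u+v\sqrt e$ with $e=a$ or $e=ab$. Since $\bar\beta\equiv-2v\sqrt e\bmod\beta$, the symbol equals $(v/\beta)$, which is the symbol $(v/\beta\bar\beta)$ of the base field. This is 1 by (1), because $\beta\bar\beta\equiv u^2$ at the primes outside $m$ that divide $v$. □

Call an ideal of $\mathcal O_K$ *primitive* if it is prime to $m$ and to its image under $\rho$. Call a non-unit $\alpha\in\mathcal O_K$ *admissible* if $(\alpha)$ is primitive, $\alpha\equiv1\bmod m$, and $\alpha$ is positive at all real places. Then $\alpha=u+v\sqrt a$ with coprime nonzero $u,v\in\mathcal O_F$, and $\alpha$, $u$ and $\alpha\rho(\alpha)$ are $m$-squares. Put
$$[\alpha]=\Big(\frac vu\Big)_F .$$
The following analogue of the multiplier rule in [5, §20] rests on Kubota's cocycle [8].

**Lemma 5.** *If $\alpha$, $\alpha'$ and $\alpha''=\alpha\alpha'$ are admissible, then $[\alpha'']=[\alpha][\alpha']\,(\rho\alpha'/\alpha)$.*

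*Proof.* Put $\nu=\alpha\rho(\alpha)$. With the obvious notation, $v''=uv'+u'v$ and $\nu v'=uv''-u''v$. The identity $(x,y)=(-xy,x+y)$ gives
$$(uv',u'v)_w=(-uu'vv',v'')_w \tag{2}$$
at every place $w$ of $F$. Define
$$c_w=(\nu,vv'')_w(-vv',v'')_w(v,v')_w .$$
By (2), $c_w=1$ for $w\mid m\infty$. For $w\nmid m\infty$ let $\kappa_w(\alpha)=(u,v)_w$ if $w\mid v$, and $\kappa_w(\alpha)=1$ otherwise. Then $[\alpha]=\prod\kappa_w(\alpha)$ by (1). We claim that
$$c_w\,\kappa_w(\alpha)\kappa_w(\alpha')\kappa_w(\alpha'')=\begin{cases}(\nu,vv'')_w&\text{if } w\mid\nu,\\ 1&\text{otherwise.}\end{cases}$$
This is clear if $w\nmid vv'v''$. The other cases are as follows.

- If $w$ divides only $v$, then $\nu\equiv u^2$ and $v'v''\equiv uv'^2$, so $c_w=(u,v)_w$.
- If $w$ divides only $v'$, then $vv''\equiv u'v^2$, so $c_w=(\nu,vv'')_w(u',v')_w$.
- If $w$ divides only $v''$, then $\nu$ is a unit and $-\nu vv'\equiv u''v^2$, so $c_w=(u'',v'')_w$.
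- If $w$ divides two of them, it divides all three. Then $u,u'$ are units, $\nu\equiv u^2$ and $u''\equiv uu'$, and the claim is (2).

Taking the product over $w$ gives $[\alpha][\alpha'][\alpha'']=(vv''/\nu)_F$. Modulo $\alpha$ we have $\sqrt a\equiv-u/v$, hence $\rho\alpha'\equiv v''/v$. So the last symbol is $(\rho\alpha'/\alpha)$. □

For an admissible $\alpha$ with $(\alpha)=\mathfrak{nc}$, where $\mathfrak n$ and $\mathfrak c$ are integral, put
$$\{\alpha,\mathfrak n\}=[\alpha]\,(\rho\alpha/\mathfrak n).$$
Lemma 4 shows that $\{\alpha,\mathfrak n\}=\{\alpha,\mathfrak c\}$.

**Lemma 6.** *Let $\mathfrak n_1\mathfrak n_2\mathfrak c_1\mathfrak c_2$ be primitive, and let $\alpha_{ij}$ be admissible generators of $\mathfrak n_i\mathfrak c_j$ with $\alpha_{11}\alpha_{22}=\alpha_{12}\alpha_{21}$. Then $\prod_{i,j}\{\alpha_{ij},\mathfrak n_i\}=1$.*

*Proof.* Put $\eta=\alpha_{12}/\alpha_{11}=\alpha_{22}/\alpha_{21}$. Lemma 5 implies $(\rho\alpha_{21}/\alpha_{11})=(\rho\alpha_{11}/\alpha_{21})$, and then
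$$\prod[\alpha_{ij}]=\Big(\frac{\rho\alpha_{22}}{\alpha_{11}}\Big)\Big(\frac{\rho\alpha_{12}}{\alpha_{21}}\Big)=\Big(\frac{\rho\eta}{\alpha_{11}\alpha_{21}}\Big)=\Big(\frac{\rho\eta}{\mathfrak n_1\mathfrak n_2}\Big)=\prod\Big(\frac{\rho\alpha_{ij}}{\mathfrak n_i}\Big).\qquad\square$$

## 3. THE CASE $k=nl$

Keep the notation of 2.2. Call a prime $l\nmid m$ *active* if $(a,1)$ and $(1,b)$ lie in $R_l$. Active primes split completely in $K$ by Lemma 1. For such $l$ put
$$e(l)=(-1)^{\langle(a,1),(1,b)\rangle_2^l}.$$

**3.1. A reciprocity law.**

**Proposition 7.** *Let $\alpha$ be an admissible generator of $\mathfrak l\mathfrak l'$, where $\mathfrak l,\mathfrak l'$ have distinct prime norms $l,l'$. If $l$ is active, then so is $l'$, and*
$$e(l)\,e(l')=\{\alpha,\mathfrak l\}.$$

*Proof.* Put $k=nl$, $d=ll'=\mathrm N\alpha$ and $L=\mathbb Q(\sqrt d)$. Since $d\equiv1\bmod m$, the primes $l,l'$ are similar. A bar denotes conjugation in a quadratic number field.

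*Step 1: two Selmer classes over $L$.* Write $\alpha=u+v\sqrt a$. The elements $\alpha\tau(\alpha)\in\mathbb Q(\sqrt a)$ and $\alpha\sigma(\alpha)\in\mathbb Q(\sqrt b)$ have norm $d$ and traces
$$t_a=2(\mathrm Nu+a\mathrm Nv),\qquad t_b=2(\mathrm Nu-a\mathrm Nv).$$
Each is prime to its conjugate, so $t_a,t_b$ are prime to $d$. Put
$$A=t_a+2\sqrt d,\qquad B=t_b-2\sqrt d .$$
Then $A\bar A\in a\mathbb Q^{\times2}$ and $B\bar B=bj^2$, where the nonzero integer $j$ is given by
$$j\sqrt b=2\sqrt a\,(v\bar u-u\bar v). \tag{3}$$
Outside 2, both $A$ and $B$ are prime to their conjugates. They therefore have even valuation outside $2n$, where $E_k/L$ has good reduction.

Each prime $q\mid m$ splits in $L$ into places $w_\pm$ at which $\sqrt d\equiv\pm1\bmod m/2$. At $w_+$ we have $A\equiv\bar B\equiv4\bmod m$, so the square classes of $A,B$ are $1,b$. At $w_-$ they are $a,1$, and $B/4$ is a fourth power. At the real places $A$ is positive and $B$ has class $1$ or $b$.

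Hence $(A,1),(1,B)\in\mathrm{Sel}(E_k/L)$. By Lemma 3, $l'$ is active, and $e(l)e(l')$ is the product in (C3).

*Step 2: a point on the conic.* As $(a,1)$ and $(1,b)$ are Selmer classes, the Hasse principle provides $\mu_a\in\mathbb Q(\sqrt a)$ and $\mu_b\in\mathbb Q(\sqrt b)$ of norm $k$. Put $\gamma=\mu_a+\mu_b$ and $r=\mathrm{Tr}\,\mu_a+\mathrm{Tr}\,\mu_b$. Then $\gamma\tau(\gamma)=r\mu_a$, so $\mathrm N\gamma=kr^2$.

By weak approximation on the two conics, take $\mu_a,\mu_b$ close to $k/9,\,k/16$ at the primes below $\mathfrak l$, and hence close to $9,16$ at their conjugates. Then $r\equiv25\bmod l$. At the three other primes of $K$ above $l$ we have $\gamma\equiv9,16,25$, so $\gamma$ is a square there.

Let $f$ be the product of the primes $q\nmid ml$ above which $\gamma$ is not a unit. We can make $f$ prime to any prescribed finite set of primes. Indeed, modulo $q\nmid ml$ each conic has at least $q-1\geq 6$ points, at most two for each trace, so $\mu_a,\mu_b$ can be taken $q$-integral with $r$ a unit.

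Call $\alpha$ *special for $\mathfrak l$* if $\alpha\equiv1\bmod fl\mathfrak l^{-1}$. Until Step 5 we assume this, and we replace $m$ by $mf$. Then $\{\alpha,\mathfrak l\}=[\alpha]$, and $r$ is a unit outside $m$.

For $\iota=\tau,\rho$ the symbol $(\gamma,\iota\alpha)_w$ is trivial at $w\mid m\infty$ and at $\mathfrak l$, where $\iota\alpha$ is a square. It is trivial at the other primes above $l$, where $\gamma$ is a square. At all remaining primes except $\iota\mathfrak l'$ both entries are units. By the product formula it is trivial everywhere. Thus $\gamma$ is the relative norm of some $\vartheta\in K(\sqrt\lambda)$, where $\lambda=\tau(\alpha)\rho(\alpha)$.

Put $M=L(\sqrt B)$. Since $B\lambda=(\lambda-\sqrt d)^2$, we have $MK=K(\sqrt d,\sqrt\lambda)$, a field of degree 16. The element
$$\theta=\theta_0+\theta_1\sqrt B=r^{-1}N_{MK/M}\vartheta$$
satisfies $N_{M/L}\theta=k$. We use it in (C3).

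*Step 3: the local factors.* Suppose that $B$ is a square in $L_w$, and fix a square root. Take $P_w$ near infinity, with $z_1\sqrt B/z_2$ close to $-1$ and $z_3\sqrt B/z_2$ close to $1$. Then $g(P_w)$ has the square class of $\theta\sqrt B$.

Suppose that $w\nmid ml\infty$ and $B$ is not a square in $L_w$. In the unramified extension $L_w(\sqrt B)$ the elements $\theta$, $\zeta=z_2+z_1\sqrt B$ and $z_2+z_3\sqrt B$ have norms $k,k,2k$, so they are units. The two numbers $(z_1\pm z_3)\sqrt B$ are then integral with product $k$, so they are units too. Now $g=-N(\zeta-\theta)\,(z_3-z_1)$ shows that
$$\mathrm{ord}_w\,g(P_w)\equiv\mathrm{ord}_w\theta+\tfrac12\mathrm{ord}_wB\pmod 2. \tag{4}$$
By the previous paragraph, (4) holds for all $w\nmid ml\infty$. For these places put $\psi(w)=\pm1$ according as $A$ is or is not a square in $L_w$. The local factor is $\psi(w)$ raised to the exponent (4).

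The element $A$ is a square at the real places, at each $w_+$, and above $l$, where $A\equiv t_a\equiv1$. At the place $w_-$ above $q\mid m$, the number $r\theta$ is a norm from $K\otimes\mathbb Q_q$, and we may take $\sqrt B\in2\mathbb Q_q^{\times2}$. The local factor is therefore $(a,2r)_q$. The product of these over $q\mid m$ is 1.

Next, away from $ml$, the ideal $(\vartheta)$ of $MK$ is a square times an ideal $\mathfrak b$ of $\mathcal O_K$ prime to $md$. Above a prime of $K$ not dividing $md$, this holds because $\gamma$ is a unit and $MK/K$ is unramified. Above $l'$, either $K(\sqrt\lambda)/K$ ramifies and $\vartheta$ is a unit, or $MK/K(\sqrt\lambda)$ ramifies. Taking norms gives $\mathrm{ord}_w\theta\equiv\mathrm{ord}_w\mathrm N\mathfrak b\bmod 2$. Hence
$$\prod_{w\nmid ml\infty}\psi(w)^{\mathrm{ord}_w\theta}=\prod_{q\mid\mathrm N\mathfrak b}(A\bar A,\mathrm N\mathfrak b)_q=\Big(\frac a{\mathrm N\mathfrak b}\Big)=1,$$
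since $\sqrt a\in K$. We are left with
$$e(l)e(l')=\prod_{w\nmid ml\infty}\psi(w)^{\frac12\mathrm{ord}_wB}. \tag{5}$$

*Step 4: evaluation of (5).* The places contributing to (5) are one split place $w$ above each prime $q\mid j$, $q\nmid m$, and the exponent is $\mathrm{ord}_qj$. By (3), $u$ and $v$ are proportional over $\mathbb F_q$. As they are coprime, $u\equiv c_1\phi$ and $v\equiv c_2\phi\bmod q$, with $\phi$ a unit of $\mathcal O_F/q$ and $c_1,c_2\in\mathbb F_q$ not both zero. From $A+B=4\mathrm Nu$ and $\bar A-B=4a\mathrm Nv$ we obtain $\psi(w)=(\mathrm N\phi/q)$.

Let $t$ be $m$ times the product of those $q$ for which $c_1\neq0$. Put $u^*=h^2u+tv$, where $h\equiv1\bmod tj\,\mathrm Nv$ is a large integer. Then $u^*$ is an $m$-square, $u^*\equiv u\bmod v$, the norm $\mathrm Nu^*$ is prime to $hj$, and $\psi(w)=(\mathrm Nu^*/q)$ for each of our primes $q$. Moreover, (3) remains true with $u^*$ and $h^2j$ in place of $u$ and $j$. In particular $u^*$ is prime to its conjugate. By (1) and Lemma 4,
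$$e(l)e(l')=\Big(\frac j{\mathrm Nu^*}\Big)=\Big(\frac j{u^*}\Big)_F=\Big(\frac{v\,\overline{u^*}}{u^*}\Big)_F=\Big(\frac v{u^*}\Big)_F=\Big(\frac vu\Big)_F .$$
This proves the proposition for special $\alpha$.

*Step 5: the general case.* Write $\alpha_{11},\mathfrak l_1,\mathfrak l_1'$ for $\alpha,\mathfrak l,\mathfrak l'$. Every ray class contains infinitely many primes of degree one. So we can choose such a prime $\mathfrak l_2'$ and an admissible generator $\alpha_{12}$ of $\mathfrak l_1\mathfrak l_2'$ that is special for $\mathfrak l_1$.

By Step 1, $l_1'$ and $l_2'$ are active. Choose the integers $f$ belonging to $\mathfrak l_1',\mathfrak l_2'$ prime to each other and to $l_1l_1'l_2'$. Then choose a degree one prime $\mathfrak l_2$ and a generator $\eta\equiv1\bmod m\infty$ of $\mathfrak l_2\mathfrak l_1^{-1}$ such that $\alpha_{2i}=\eta\alpha_{1i}$ is special for $\mathfrak l_i'$ for $i=1,2$. The four prime norms may be taken distinct. The formula holds for $\alpha_{12},\alpha_{21},\alpha_{22}$, and Lemma 6 gives it for $\alpha_{11}$. □

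Call a ray class $\mathcal C$ modulo $m\infty$ *active* if it contains a prime above an active $l$. By Proposition 7, all degree one primes in $\mathcal C$ and $\mathcal C^{-1}$ then have active norm.

**Corollary 8.** *There is a function $e(\mathfrak n)=\pm1$ on the primitive ideals in active classes such that $e(\mathfrak l)=e(\mathrm N\mathfrak l)$ for primes of degree one, and*
$$e(\mathfrak n)\,e(\mathfrak c)=[\alpha]\,(\rho\alpha/\mathfrak c) \tag{6}$$
*whenever $\alpha$ is an admissible generator of $\mathfrak{nc}$.*

*Proof.* Choose a degree one prime $\mathfrak l'$, prime to $\mathrm N\mathfrak n$, and an admissible generator $\alpha_{12}$ of $\mathfrak n\mathfrak l'$. Put $e(\mathfrak n)=\{\alpha_{12},\mathfrak n\}e(l')$. If $\mathfrak n$ is a prime of degree one, Proposition 7 shows that every choice gives $e(\mathrm N\mathfrak n)$.

Let $\mathfrak l,\alpha_{21}$ be such a choice for $\mathfrak c$, with $\mathfrak{ncll'}$ primitive and $l\neq l'$. Apply Proposition 7 to $\alpha_{22}=\alpha_{12}\alpha_{21}/\alpha$; then Lemma 6 gives (6). Taking for $\mathfrak c$ a large prime of degree one shows that $e(\mathfrak n)$ does not depend on the choices. □

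**3.2. Oscillation.** Fix an active class $\mathcal C$. Put $e_{\mathcal C}(\mathfrak n)=e(\mathfrak n)$ for primitive $\mathfrak n\in\mathcal C$, and $e_{\mathcal C}(\mathfrak n)=0$ otherwise.

Implied constants in this subsection are independent of the field, of $m$ and of $\mathcal C$. Write $\|\beta\|$ for the largest absolute value of a conjugate of $\beta$. In fields of degree at most 4 there are $O(N^\varepsilon)$ ideals of norm $N$, and an ideal has $O(H^\varepsilon)$ generators with $\|\beta\|\le H$. Also $|d_K|\ll m^2$, so there are $O(m^6)$ ray classes modulo $m\infty$.

The first lemma uses Hölder's inequality in the manner of [5, §21].

**Lemma 9.** *Let $\eta>0$, $r=\lceil7/\eta\rceil$ and $Z^\eta\le N\le Z$. Let $\chi_i$ be at most $J\le Z$ completely multiplicative functions, with values $0,\pm1$, on the ideals of a field of degree at most 4 and discriminant $D$. Suppose that on ideals of norm at most $2Z^r$ each $\chi_i\chi_j$ agrees with a ray class character to a modulus $\mathfrak f\infty$ with $|D|\mathrm N\mathfrak f\le Z^3$, and that this character is principal for at most $P$ pairs $(i,j)$. Then, for $|c_{\mathfrak n}|\le1$,*
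$$\sum_i\Big|\sum_{\mathrm N\mathfrak n\le N}c_{\mathfrak n}\chi_i(\mathfrak n)\Big|\ll_{\eta,\varepsilon}Z^\varepsilon NJ^{1-1/r}P^{1/(2r)} .$$

*Proof.* By Hölder's inequality, the $r$-th power of the sum is at most
$$J^{r-1}\Big|\sum_{\mathrm N\mathfrak n\le N^r}c'_{\mathfrak n}\sum_i\omega_i\chi_i(\mathfrak n)\Big|,\qquad|\omega_i|=1,\quad c'_{\mathfrak n}\ll Z^\varepsilon .$$
Apply Cauchy's inequality in $\mathfrak n$, insert a smooth majorant supported on $\mathrm N\mathfrak n\le2N^r$, and expand the square. A principal pair contributes $O(N^rZ^\varepsilon)$. Any other pair contributes $O(Z^{3/2}N^{r/2})$, by Mellin inversion and the convexity bound for Hecke $L$-functions on the line $\mathrm{Re}\,s=\frac12$. Since $J^2Z^{3/2}\le N^{r/2}$, the displayed expression is $\ll J^{r-1}P^{1/2}N^rZ^\varepsilon$. □

**Lemma 10.** *Uniformly in the ideal $\mathfrak d$,*
$$\sum_{\mathfrak d\mid\mathfrak n,\ \mathrm N\mathfrak n\le Z}e_{\mathcal C}(\mathfrak n)\ll m^9Z^{1-1/3000+\varepsilon}.$$

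*Proof.* Put $h(\mathfrak n)=\prod_{\mathfrak p\mid\mathfrak n}(1+1/\mathrm N\mathfrak p)^{-1}$. Since $1/h(\mathfrak n)=\sum_{\mathfrak e\mid\mathfrak n}\mu^2(\mathfrak e)/\mathrm N\mathfrak e$, it suffices to prove the bound for the sum $W$ with the extra weight $h(\mathfrak n)$. Put $T=Z^{1/3000}$. We may assume that $Z$ is large, $m\le Z^{1/9}$ and $\mathrm N\mathfrak d\le T$, the bound being trivial otherwise.

The units of $K$ may be very large, so instead of choosing generators we average over small elements of $\mathfrak n$. For primitive $\mathfrak n$, let $\nu(\mathfrak n)$ be the number of admissible $\alpha\in\mathfrak n$ with $\|\alpha\|\le R=T\,\mathrm N\mathfrak n^{1/4}$.

Nonzero elements of an ideal $\mathfrak a$ satisfy $\|\alpha\|\ge\mathrm N\mathfrak a^{1/4}$. So, for $\mathfrak a$ prime to $m$, the number of $\alpha\in\mathfrak a$ with $\alpha\equiv1\bmod m\infty$ and $\|\alpha\|\le R$ is
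$$\kappa_0R^4/\mathrm N\mathfrak a+O\big((R^4/\mathrm N\mathfrak a)^{3/4}\big),\qquad\kappa_0\asymp m^{-4}|d_K|^{-1/2}.$$
This also holds when $\mathrm N\mathfrak a>R^4$, where the count is zero. Such an $\alpha$ generates a primitive ideal exactly when no prime of $F$ divides it. Apply Möbius inversion with $\mathfrak a=\mathfrak n\cap\mathfrak f\mathcal O_K$, where $\mathfrak f$ runs over the squarefree ideals of $\mathcal O_F$ prime to $m$. A prime $\mathfrak q\mid\mathfrak f$ multiplies $\mathrm N\mathfrak a$ by $\mathrm N\mathfrak q^2$ if it is prime to $\mathfrak n$, and by $\mathrm N\mathfrak q$ otherwise. For $\mathrm N\mathfrak n\le Z$ this gives
$$\nu(\mathfrak n)=\kappa T^4h(\mathfrak n)+O(T^3Z^\varepsilon),$$
with $\kappa\gg m^{-5}$ independent of $\mathfrak n$.

Write $(\alpha)=\mathfrak{nc}$ and use (6). We get
$$\kappa T^4W=\sum_{\mathrm N\mathfrak c\le T^4}e(\mathfrak c)W_{\mathfrak c}+O(T^3Z^{1+\varepsilon}),\qquad W_{\mathfrak c}=\sum_{\alpha=u+v\sqrt a}\Big(\frac vu\Big)\Big(\frac{\rho\alpha}{\mathfrak c}\Big). \tag{7}$$
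Here $\mathfrak c\in\mathcal C^{-1}$ is primitive, and $\alpha$ runs over the elements of $\mathfrak{cd}$ with $\alpha\equiv1\bmod m\infty$, $v\ne0$ and
$$\mathrm N\mathfrak c\,\|\alpha\|^4/T^4\le\mathrm N\alpha\le Z\,\mathrm N\mathfrak c .$$
We have dropped primitivity, since $(v/u)=0$ when it fails. Units are absorbed in the error term.

We have $\|u\|,\|v\|\le H=TZ^{1/4}$. Cover the range of each of $u,v$ by $G^2$ equal squares, where $G=\lceil T^5\rceil$. Our region is defined by boundedly many polynomial inequalities of bounded degree, so its boundary meets $O(G^3)$ of the $G^4$ product cells. These cells contribute $O(H^4/G)=O(Z/T)$.

In each interior cell fix $u$ and $v$ modulo $Q=m\mathrm N(\mathfrak{cd})\le mT^5$. What remains is, up to a constant of modulus at most 1, a sum of $(v/u)$ over a product set. Apply Lemma 9 in $F$ to the characters $(v/\cdot)$ on odd ideals, with $\eta=\frac12$, $N=H^2$ and $J\ll H^2$. A product of two of them has modulus $4v_1v_2\infty$ and is principal only if $v_1v_2$ is a square, so $P\ll H^{2+\varepsilon}$. Each sum is therefore $O(H^{4-1/15})$. Thus
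$$W_{\mathfrak c}\ll Z/T+G^4Q^4H^{4-1/15}\ll Z/T+m^4T^{44}Z^{1-1/60}\ll m^4Z/T,$$
and (7) finishes the proof. □

**Theorem 11.** *There is an absolute constant $\delta>0$ such that, for every active class $\mathcal C$,*
$$\sum_{\substack{\mathfrak l\in\mathcal C\\ \mathrm N\mathfrak l=l\le Z\text{ prime}}}e(l)\ll m^9Z^{1-\delta},$$
*with an absolute implied constant.*

*Proof.* We may assume that $Z$ is large and $m\le Z^{1/9}$. By partial summation it suffices to bound $\sum_{\mathrm N\mathfrak n\le Z}\Lambda(\mathfrak n)e_{\mathcal C}(\mathfrak n)$, as ideals of composite norm contribute $O(Z^{1/2+\varepsilon})$.

Apply Vaughan's identity for ideals, with both parameters equal to $y=Z^{1/9000}$. By Lemma 10 the linear sums contribute $O(m^9Z^{1+\varepsilon}/y)$. In the rest, decompose dyadically and remove the condition $\mathrm N(\mathfrak{mn})\le Z$ by Perron's formula. At the cost of a factor $Z^\varepsilon$ we are left with sums
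$$\sum_{\mathrm N\mathfrak m\le M}\ \sum_{\mathrm N\mathfrak n\le N}b_{\mathfrak m}c_{\mathfrak n}e_{\mathcal C}(\mathfrak{mn}),\qquad M,N\ge y,\quad MN\le4Z,$$
with bounded coefficients supported on primitive ideals. At the cost of a factor $O(m^6)$, restrict $\mathfrak m$ to one ray class $\mathcal D$, and so $\mathfrak n$ to $\mathcal{CD}^{-1}$.

Let $r$ belong to $\eta=1/9000$ as in Lemma 9. Choose $\mathfrak m_0\in\mathcal D^{-1}$ and $\mathfrak n_0\in\mathcal C^{-1}\mathcal D$ with distinct prime norms exceeding $2Z^r$. Choose admissible generators $\beta_{\mathfrak m}$ of $\mathfrak{mm}_0$ and $\gamma_{\mathfrak n}$ of $\mathfrak{nn}_0$. Lemma 5 and (6) give
$$e_{\mathcal C}(\mathfrak{mn})=e(\mathfrak m_0\mathfrak n_0)\cdot[\beta_{\mathfrak m}]\Big(\frac{\rho\beta_{\mathfrak m}}{\mathfrak m_0}\Big)\cdot[\gamma_{\mathfrak n}]\Big(\frac{\rho\gamma_{\mathfrak n}}{\mathfrak m_0\mathfrak n_0}\Big)\cdot\Big(\frac{\rho\beta_{\mathfrak m}}{\mathfrak n}\Big),$$
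both sides being zero if $\mathfrak{mn}$ is not primitive. Only the last factor involves both variables. Call it $\chi_{\mathfrak m}(\mathfrak n)$, extended by zero to ideals not prime to $m$.

Away from $\rho\mathfrak m_0$, the product $\chi_{\mathfrak m_1}\chi_{\mathfrak m_2}$ is the character of $K\big(\sqrt{\rho(\beta_{\mathfrak m_1}\beta_{\mathfrak m_2})}\big)/K$, taken modulo $m\rho(\mathfrak m_1\mathfrak m_2)$. It is principal only if $\mathfrak m_1\mathfrak m_2$ is a square. So Lemma 9 applies with $J,P\ll M^{1+\varepsilon}$, and bounds the sum by $O(Z^{1+\varepsilon}y^{-1/(2r)})$. □

## 4. THE CASE $k=pl\equiv1\bmod 8$

Now let $n=p$ be an odd prime and $l\equiv p\bmod8$.

**Proposition 12.** *We have $S_l=\mathcal A\times\mathcal B$, with $\mathcal A$ and $\mathcal B$ as in Table 1.*

| $p\bmod 8$ | $(l/p)$ | $\mathcal A$ | $\mathcal B$ |
|---|---|---|---|
| 1 | $+1$ | $\langle2,p\rangle$ | $\langle-1,p\rangle$ |
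| 1 | $-1$ | $\langle2\rangle$ | $\langle-1\rangle$ |
| 3 | $\pm1$ | $1$ | $1$ |
| 5 | $+1$ | $\langle p\rangle$ | $\langle-1\rangle$ |
| 5 | $-1$ | $\langle2p\rangle$ | $\langle-1\rangle$ |
| 7 | $\pm1$ | $\langle2\rangle$ | $\langle\mp p\rangle$ |

TABLE 1. The 2-Selmer group of $E_{pl}$ modulo torsion classes.

*Proof.* Let $a,b\in\langle-1,2,p\rangle$. The real condition on $(a,b)$ is $a>0$. At 2 the local image has order 8. It contains the torsion classes and the class $(5,1)$ of a point with $x=k/4$, so it is $\langle2,5\rangle\times\langle-1\rangle$. At $p$ the local image is generated by $(k,-1)$ and $(2,-k)$. Imposing these three conditions gives the table. □

Fix $p\not\equiv3\bmod8$ and the sign $(l/p)$. This fixes the Frobenius of $l$ in $K_0=\mathbb Q(i,\sqrt2,\sqrt p)$, and any two such primes $l$ are similar. Let $M_l$ be the matrix of the Cassels pairing between $\mathcal A\times1$ and $1\times\mathcal B$, for the generators in Table 1.

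**Proposition 13.** *There is a normal number field $\Omega\supset K_0$ of degree at most 128, unramified outside $2p\infty$ and with $\mathrm{Gal}(\Omega/K_0)$ central, such that $M_l$ depends only on the Frobenius class of $l$ in $\Omega$ and takes all possible values with equal density.*

*In the first row of Table 1, the two generators of $\mathcal A\times1$ pair to a constant $\epsilon_p$, and so do those of $1\times\mathcal B$. The primes with $\epsilon_p=0$ form a Chebotarev set containing half of all $p\equiv1\bmod8$.*

*Proof.* Let $\Omega$ be the compositum of $K_0$ and the fields cut out by the cochains $\varphi$ that belong to the entries of $M_l$. By Lemma 2 each entry is a constant plus $\varphi(\mathrm{Frob}_l)$.

The group $H^2(\mathrm{Gal}(K_0/\mathbb Q),\mathbb F_2)$ is the space of quadratic forms in $\chi_{-1},\chi_2,\chi_p$, and the one or four classes $\chi_a\cup\chi_b$ in question are independent in it. Hence the restrictions of the $\varphi$ to $\mathrm{Gal}(\Omega/K_0)$ are independent characters. Chebotarev's theorem gives the first assertion.

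If both classes lie in $\mathcal A\times1$, or both in $1\times\mathcal B$, their cup product vanishes and we can take $\varphi=0$. In the first row $l$ is similar to 1, so the pairing may be computed on $E_p$. There $(p,-1)$ and $(2,-p)$ are torsion classes, so both values equal $\epsilon_p=\langle(2,1),(1,-1)\rangle_{E_p}$. The first part of the proof, with $n=1$ and $K_0=\mathbb Q(i,\sqrt2)$, gives the distribution of $\epsilon_p$. □

In the first row the Pfaffian of the Cassels pairing is therefore $\det M_l+\epsilon_p$. An explicit form of the matrix, and a governing field for it, are given by Xu [19].

## 5. THE MAIN RESULT

**Theorem 14.** *Order the numbers $k=pl\equiv1\bmod8$, with primes $p<l$, by size. Within each family of Table 2, the curves $E_k$ that have rank 0 and the indicated group Ш$(E_k/\mathbb Q)[2^\infty]$ have the indicated density. The entry $\ge\frac18$ refers to lower density.*

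| $p\equiv l\bmod8$ | $(l/p)$ | Ш$[2^\infty]$ | density | Ш$[2^\infty]$ | density |
|---|---|---|---|---|---|
| 1 | $+1$ | $(\mathbb Z/2)^4$ | $1/2$ | $(\mathbb Z/2)^2\times(\mathbb Z/4)^2$ | $\ge1/8$ |
| 1 | $-1$ | $(\mathbb Z/2)^2$ | $1/2$ | $(\mathbb Z/4)^2$ | $1/4$ |
| 3 | $\pm1$ | $0$ | $1$ | | |
| 5 | $\pm1$ | $(\mathbb Z/2)^2$ | $1/2$ | $(\mathbb Z/4)^2$ | $1/4$ |
| 7 | $\pm1$ | $(\mathbb Z/2)^2$ | $1/2$ | $(\mathbb Z/4)^2$ | $1/4$ |

TABLE 2. Curves $E_{pl}$ of rank 0.

*Proof.* For $p\equiv3\bmod 8$ we have $S_l=0$, and (D1) applies. Consider the other families.

Each has $\asymp X\log\log X/\log X$ members up to $X$. Put $P=X^{1/\log\log X}$. The members with $p>P$ number $O(X\log\log\log X/\log X)$, and we discard them. For $p\le P$ we count primes $l\le Z=X/p$; the condition $l>p$ has a negligible effect.

We need Proposition 13 uniformly in $p$. For normal fields $\Omega$ of bounded degree and a conjugacy class $C$ of the Galois group $G$, Thorner and Zaman [17] prove that
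$$\pi_C(Z)\sim\frac{|C|}{|G|}\big(\mathrm{Li}(Z)-\theta\,\mathrm{Li}(Z^\beta)\big)\quad\text{as }\ \frac{\log Z}{\log|d_\Omega|}\to\infty .$$
Here $|\theta|\le1$, and the second term occurs only if $\zeta_\Omega$ has an exceptional zero $\beta$, which is real and simple. For our fields $\log|d_\Omega|\ll\log P$. By Stark [16], $\beta$ is a zero of the zeta function of a quadratic subfield, whose discriminant divides $8p$. By the Landau–Page theorem, $1-\beta\gg1/\log P$ for all $p\le P$ with at most one exception. We discard this exception, which accounts for $O(X/\log X)$ members. For the remaining $p$, the primes $l\le Z$ have the Chebotarev distribution in $\Omega$, uniformly in $p$.

Suppose now that a value $M$ of $M_l$ makes $R_l$ equal to $\langle(a,1),(1,b)\rangle$, with $K=\mathbb Q(\sqrt a,\sqrt b)$ of degree 4. We claim that (D2) applies to half of the primes $l$ with $M_l=M$.

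The group $\mathrm{Gal}(\Omega/K)$ has a central subgroup of index 2, so it is abelian. The extension $\Omega/K$ has bounded degree and is tame at $p$, so its conductor divides $m\infty$, where $m=2^c\cdot960p$ with $c$ absolute. Hence the primes of $K$ above our primes $l\nmid m$ are exactly the degree one primes in a union of $O(m^6)$ active ray classes. Four of them lie above each $l$, and Theorem 11 gives
$$\sum_{l\le Z,\ M_l=M}e(l)\ll p^{15}Z^{1-\delta}=o(Z/\log Z),$$
uniformly for $p\le P$. This proves the claim.

If $\dim S_l=2$, then $M_l\neq0$ for half of the $l$, and (D1) applies. For the other half $R_l=S_l$, and $K$ is biquadratic by Table 1. So (D2) applies to a quarter of all $l$.

If $\dim S_l=4$, then (D1) applies when $\det M_l\ne\epsilon_p$. This holds for 6 of the 16 matrices if $\epsilon_p=0$, and for 10 if $\epsilon_p=1$. If $\epsilon_p=0$, the nine matrices of rank one give the nine radicals $\langle(a,1),(1,b)\rangle$ with $a\in\{2,p,2p\}$ and $b\in\{-1,p,-p\}$. The field $K$ is biquadratic except when $a=b=p$. So for $\epsilon_p=0$, (D2) applies to a proportion at least $\frac8{16}\cdot\frac12=\frac14$ of the $l$.

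It remains to sum over $p\le P$. The number of members with a given $p$ is asymptotically proportional to $1/p$, and the two values of $\epsilon_p$ each carry half of $\sum1/p$. This gives Table 2. □

**Corollary 15.** *We have $d_1\ge\frac{11}{16}$, $d_3=1$, $d_5\ge\frac34$ and $d_7\ge\frac34$. Among all products $k\equiv1\bmod8$ of two primes, the non-congruent numbers have lower density at least $\frac{51}{64}$.*

*Proof.* The residue classes of $p$ and the signs $(l/p)$ are equidistributed. Thus $d_1\ge\frac12(\frac58+\frac34)=\frac{11}{16}$, and $\frac14(\frac{11}{16}+1+\frac34+\frac34)=\frac{51}{64}$. □

The corresponding overall bound from [10] is $\frac58=\frac{40}{64}$.

**Some Remarks.** With $n=1$ and $K=\mathbb Q(\sqrt2,i)$, the same proof shows that a quarter of the primes $l\equiv1\bmod8$ give rank 0 and Ш$(E_l/\mathbb Q)[2^\infty]\simeq(\mathbb Z/4)^2$. So at least $\frac34$ of these primes are non-congruent. This case is close to earlier work: Bruin and Hemenway [1] relate it to the divisibility of $h(-4l)$ by 16, whose density was found by Koymans [7].

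Outside the first row of Table 2, Theorem 14 gives everything that a third descent can give. In the first row we have left untreated the degenerate matrices with $\epsilon_p=1$, the case $a=b=p$, and the zero pairing. A proof of $d_i=1$ along these lines would require control of all the higher pairings, which we do not have.
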